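\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ov}{\overline}
\newcommand{\n}{\nabla}
\newcommand{\Si}{\Sigma}
\newcommand{\ho}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Maximal hypersurfaces with free boundary]{A Short Construction of Maximal Hypersurfaces with Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lambert's theorem on long time existence and convergence of spacelike mean curvature flow in Minkowski space with a Neumann boundary condition. The gradient estimate follows from a differential inequality for the logarithm of the gradient function which contains no curvature terms and no first order terms. The boundary manifold need only be convex in null directions, and in the stable case the convergence is exponential.
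\end{abstract}

\maketitle

\section{Introduction and notation}

In this paper we simplify the construction by Lambert \cite{Lambert} of maximal hypersurfaces in Minkowski space $\R^{n+1}_1$, $n\geq2$, meeting a given timelike hypersurface at right angles. The existence theory for maximal hypersurfaces rests on gradient estimates, see Bartnik and Simon \cite{BartnikSimon}, Gerhardt \cite{Gerhardt83} and Bartnik \cite{Bartnik}. The approach by mean curvature flow (MCF) is due to Ecker and Huisken \cite{EckerHuisken} and was extended by Gerhardt \cite{Gerhardt}. For Neumann conditions we mention Huisken \cite{Huisken} and Stahl \cite{Stahl} in Euclidean space. In indefinite signature, cones are treated by Lambert \cite{LambertCone} and by Klingenberg, Lambert and Scheuer \cite{KLS}, and convex cylinders by Lambert and Lotay \cite{LambertLotay} and, for the elliptic problem, by Maniscalco \cite{Maniscalco}.

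The main task is to bound the gradient function $v$, which measures how close the flowing hypersurface is to being null. In \cite{Lambert} trace and Sobolev inequalities, $L^p$ estimates and a Stampacchia iteration bound the mean curvature by a power of $\sup v$, and this bound is fed into Bartnik's maximum principle argument. It is remarked there, without details, that one could instead follow \cite[Section 3]{Gerhardt}. That argument keeps the second fundamental form in the evolution of $v$, uses it to estimate $\n v$, and absorbs the cross terms by Young's inequality with a parameter depending on the height. Here we complete one square and find that
\begin{equation}\label{key}
\left(\frac{d}{dt}-\Delta\right)\log v\leq Cv^2\ \ .
\end{equation}
There is then nothing to absorb, and it is enough to add to $\log v$ a function of position. The exponential of the height which we add is Gerhardt's choice; the simplification is \eqref{key}.

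Let $\Si$ be a smooth timelike hypersurface bounding a closed region $U\subset\R^{n+1}_1$, with outward unit normal $\mu$. Let $M^n$ be a compact manifold with boundary, topologically a ball. We call a smooth spacelike embedding $\F_0:M^n\to U$ \emph{compatible} if it maps $\partial M^n$ into $\Si$ and is perpendicular to $\Si$ there. We look for spacelike embeddings $\F(\cdot,t):M^n\to U$ with
\begin{equation}\label{MCF}
\begin{cases}
\frac{d\F}{dt}=H\nu & \text{on } M^n\times(0,T)\\
\F\in\Si,\quad \ip{\nu}{\mu\circ\F}=0 & \text{on } \partial M^n\times[0,T)\\
\F(\cdot,0)=\F_0\ \ ,&
\end{cases}
\end{equation}
where $\nu$ is the future directed unit normal and $H$ the mean curvature of $M_t=\F(M^n,t)$.

We write $\ov\n$ for the flat connection, $\n$ and $\Delta$ for the connection and Laplacian of $M_t$, and $\ho=\frac{d}{dt}-\Delta$. The second fundamental forms of $M_t$ and $\Si$ are $A(X,Y)=\ip{\ov\n_X\nu}{Y}$ and $A^\Si(X,Y)=\ip{\ov\n_X\mu}{Y}$. For a vector $X$ we put $|X|^2=\ip XX$, and $X^\top$ is its part tangent to $M_t$.

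We will prove the following, which contains \cite[Theorem 1]{Lambert}:

\begin{theorem}\label{main}
Let $\Si$ satisfy Conditions \ref{null} and \ref{fol} below, and let $\F_0$ be compatible. Assume that some compact set $K\subset U$ contains $M_t$ for as long as the flow exists. Then:
\begin{enumerate}
\item[(i)] The solution of \eqref{MCF} exists for $T=\infty$ and is uniformly spacelike. It is smooth for $t>0$, and for each $\epsilon>0$ its derivatives of every order are bounded uniformly in $t\geq\epsilon$.
\item[(ii)] There are times $t_i\to\infty$ such that $M_{t_i}$ converges smoothly to a maximal hypersurface $M_\infty$ which satisfies the boundary condition.
\item[(iii)] If the normal $\nu^\infty$ of $M_\infty$ has $A^\Si(\nu^\infty,\nu^\infty)>0$ on $\partial M_\infty$, then $M_t\to M_\infty$ as $t\to\infty$, exponentially in every $C^k$ norm.
\end{enumerate}
\end{theorem}

The proof is arranged as follows. In Section \ref{RP} we write $M_t$ as a graph. As in \cite{Lambert}, smoothness, bounds and convergence refer to the graph function. There we also state the standard parabolic theory which we use, Proposition \ref{standard}. In Section \ref{EE} we prove \eqref{key} and its counterpart at the boundary. In Section \ref{GE} we deduce the gradient estimate, Theorem \ref{Gradest}, and part (i). In Section \ref{CT} we prove parts (ii) and (iii), where a maximum principle for $H$ replaces the construction of barrier hypersurfaces.

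Our assumptions on $\Si$ are these:

\begin{assumption}[Null convexity]\label{null}
$A^\Si(N,N)\geq0$ for every null vector $N$ tangent to $\Si$.
\end{assumption}

\begin{assumption}[Compatible foliation]\label{fol}
There are a smooth bounded domain $\Omega\subset\R^n$, with outward unit normal $\gamma$, and a diffeomorphism $\ov F:\ov\Omega\times\R\to U$ such that, in the resulting coordinates $(x,\tau)$, the Minkowski metric is
\[\hat g_{ij}(x,\tau)\,dx^idx^j-\psi(x,\tau)^2d\tau^2\ ,\qquad (\hat g_{ij})>0,\quad\psi>0\ \ ,\]
and $\gamma^i\partial_i\ov F$ is a positive multiple of $\mu$ along $\Si$.
\end{assumption}

\begin{remark}
The hypotheses of \cite[Theorem 1]{Lambert} imply ours. There the set $K$ is provided by comparison solutions, and Condition \ref{fol} is assumed together with some uniform bounds. The curvature condition of \cite{Lambert} gives at each point of $\Si$ an orthonormal basis $W_0,\ldots,W_{n-1}$ diagonalising $A^\Si$, with $W_0$ timelike and $A^\Si(W_0,W_0)+A^\Si(W_I,W_I)\geq0$ for $I\geq1$. Any null tangent vector is a multiple of some $N=W_0+\sum_{I\geq1} a_IW_I$ with $\sum a_I^2=1$, and
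\[A^\Si(N,N)=\sum_{I\geq1}a_I^2\left[A^\Si(W_0,W_0)+A^\Si(W_I,W_I)\right]\geq0\ \ .\]
\end{remark}

The unit timelike vector field $V=\psi^{-1}\partial_\tau\ov F$, which we take to be future directed, is tangent to $\Si$. We define the gradient function by
\[v=-\ip V\nu\geq1\ ,\qquad\text{so that}\qquad V^\top=V-v\nu,\quad |V^\top|^2=v^2-1\ \ .\]
We write $C$ and $c$ for positive constants depending only on $n$, $\Si$, $\ov F$ and $K$.

\begin{remark}\label{tensor}
In the Riemannian metric $|X|^2+2\ip XV^2$, the normal $\nu$ and all unit tangent vectors of $M_t$ have squared length at most $2v^2-1$. Hence, as in \cite{EckerHuisken}, a fixed smooth $k$-tensor on $U$ evaluated on such vectors at points of $K$ is bounded by a constant times $v^k$.
\end{remark}

\section{The flow as a graph}\label{RP}

The projection $(x,\tau)\mapsto x$ has timelike fibres, so its restriction to $M_0$ has invertible differential. No interior point of $M_0$ lies on $\Si$, since $M_0$ would be tangent there to a timelike hypersurface. The projection $M_0\to\ov\Omega$ is therefore a finite covering, and it has one sheet because $M_0$ has Euler characteristic one. Thus $M_0$ is the graph of a smooth function $\phi_0$ on $\ov\Omega$, and the same argument applies to each $M_t$.

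For a spacelike graph $G(x,t)=\ov F(x,\phi(x,t))$ the induced metric is $g_{ij}=\hat g_{ij}-\psi^2D_i\phi D_j\phi$, and
\begin{equation}\label{graph}
v=\left(1-\psi^2\hat g^{ij}D_i\phi D_j\phi\right)^{-\frac12},\qquad
\nu=v\left(V+\psi\hat g^{ij}D_i\phi\,\partial_j\ov F\right)\ \ .
\end{equation}
In particular $\ip\nu\mu=0$ if and only if $\gamma^iD_i\phi=0$. The normal part of the velocity $\partial_tG=\psi\phi_tV$ is $\psi v\phi_t\nu$, and $H=-g^{ij}\ip{\nu}{D^2_{ij}G}=\psi v(g^{ij}D^2_{ij}\phi+b)$, where $b$ depends only on $(x,\phi,D\phi)$. So \eqref{MCF} becomes $\psi v\phi_t=H$, that is,
\begin{equation}\label{PDE}
\begin{cases}
\phi_t=g^{ij}(x,\phi,D\phi)D^2_{ij}\phi+b(x,\phi,D\phi)&\text{on }\Omega\times(0,T)\\
\gamma^iD_i\phi=0&\text{on }\partial\Omega\times[0,T)\\
\phi(\cdot,0)=\phi_0\ \ .&
\end{cases}
\end{equation}
Conversely, let $\phi$ solve \eqref{PDE}. As $\ip{V^\top}{\mu}=0$, the tangential velocity $\psi\phi_tV^\top$ defines a vector field $Z$ on $\ov\Omega$ which is tangent to $\partial\Omega$. Composing $G$ with the flow of $-Z$ gives a solution of \eqref{MCF}.

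We apply the following to the set $\mathcal U$ of those $(x,\tau,p)$ with $\psi^2\hat g^{ij}p_ip_j<1$.

\begin{prop}\label{standard}
Let $g^{ij}$ and $b$ be smooth functions on a relatively open set $\mathcal U\subset\ov\Omega\times\R\times\R^n$, with $(g^{ij})$ positive definite. Let $\phi_0\in C^\infty(\ov\Omega)$ satisfy the boundary condition and $(x,\phi_0,D\phi_0)\in\mathcal U$. Then \eqref{PDE} has a unique solution on a maximal interval $[0,T)$, of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$ and smooth on $\ov\Omega\times(0,T)$. If $(x,\phi,D\phi)$ stays in a compact subset of $\mathcal U$, then $T=\infty$ and every derivative of $\phi$ is bounded on $\ov\Omega\times[\epsilon,\infty)$ for each $\epsilon>0$.
\end{prop}

\begin{proof}
This is the standard theory of quasilinear parabolic equations with a linear oblique boundary condition: short time existence, the H\"older gradient estimate and the Schauder estimates. See \cite[Chapters IV, VIII, XII and XIII]{Lieberman}. The same facts are used in \cite{Lambert}.
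\end{proof}

\begin{remark}
One cannot take $\epsilon=0$ in general, because $\F_0$ need not satisfy the second identity in Lemma \ref{bdry} below. The estimates of \cite[Section 5]{Lambert} carry the same restriction. It does not obstruct the return to \eqref{MCF}. Indeed, near $t=0$ the function $\phi_t$ is a bounded solution of a linear Neumann problem with H\"older coefficients, so the local Schauder estimates give $|DZ|=O(t^{-1/2})$, which is integrable. The flow of $-Z$ started at a positive time is thus smooth for $t>0$ and extends to $t=0$ by $C^1$ diffeomorphisms. A fixed change of parameter then gives $\F(\cdot,0)=\F_0$.
\end{remark}

\section{Evolution equations and boundary derivatives}\label{EE}

In this section $t>0$, and $e_1,\ldots,e_n$ is an orthonormal basis at a point of $M_t$. We regard $\F$, $\nu$ and $V$ as functions with values in $\R^{n+1}_1$, and write $\nu_i$, $V_i$, $v_i$ for derivatives in the direction $e_i$. We first recall the evolution equations of \cite{EckerHuisken}.

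\begin{lemma}\label{evol}
The volume form satisfies $\frac d{dt}d\mathrm{vol}=H^2d\mathrm{vol}$, and for any smooth function $\eta$ on $U$,
\[\ho\eta=-\sum_i\ov\n^2\eta(e_i,e_i)\ ,\qquad \ho\nu=-|A|^2\nu\ ,\qquad \ho H=-|A|^2H\ \ .\]
\end{lemma}

\begin{proof}
Since $\Delta\F=H\nu$ we have $\ho\F=0$, and the chain rule gives $\ho\eta$. From $\frac d{dt}\partial_j\F=\partial_j(H\nu)$ we obtain $\frac d{dt}g=2HA$, which gives the evolution of the volume form, and $\frac{d\nu}{dt}=\n H$. By the Codazzi equations $\Delta\nu=\n H+|A|^2\nu$. Finally, differentiating $H=g^{jk}\ip{\partial_j\nu}{\partial_k\F}$ yields $\frac{dH}{dt}=-2H|A|^2+\Delta H+H|A|^2$.
\end{proof}

We now come to the main observation.

\begin{lemma}\label{logv}
We have $\ho\log v\leq Cv^2$.
\end{lemma}

\begin{proof}
By the product rule, Lemma \ref{evol} and $|A|^2=\sum_i|\nu_i|^2$,
\[v_i=-\ip{V_i}{\nu}-\ip{V}{\nu_i}\ ,\qquad
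\ho v=-\ip{\ho V}{\nu}-\sum_i\left(v|\nu_i|^2-2\ip{V_i}{\nu_i}\right)\ \ .\]
Therefore
\begin{equation}\label{before}
v^2\ho\log v=v\ho v+|\n v|^2=-v\ip{\ho V}{\nu}-\sum_i\left[v^2|\nu_i|^2-2v\ip{V_i}{\nu_i}-v_i^2\right]\ \ .
\end{equation}
Consider the vectors
\[Y_i=v\nu_i+\ip{V}{\nu_i}\nu-V_i\ \ .\]
Since $\ip{V_i}{V}=0$ and $\ip\nu V=-v$, they are orthogonal to the timelike vector $V$, and so $|Y_i|^2\geq0$. Using $\ip{\nu_i}{\nu}=0$ we expand
\begin{align*}
|Y_i|^2&=v^2|\nu_i|^2-2v\ip{V_i}{\nu_i}-\ip{V}{\nu_i}^2-2\ip{V}{\nu_i}\ip{V_i}{\nu}+|V_i|^2\\
&=\left[v^2|\nu_i|^2-2v\ip{V_i}{\nu_i}-v_i^2\right]+\ip{V_i}{\nu}^2+|V_i|^2\ \ .
\end{align*}
Substituting into \eqref{before}, and applying Lemma \ref{evol} to the components of $V$,
\[v^2\ho\log v=\sum_i\left(v\ip{\ov\n^2V(e_i,e_i)}{\nu}+\ip{V_i}{\nu}^2+|V_i|^2-|Y_i|^2\right)\ \ .\]
By Remark \ref{tensor} the first three terms are at most $Cv^4$.
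\end{proof}

\begin{remark}
Two known ideas explain the square. Both $\nu$ and $V$ map $M_t$ into hyperbolic space $\mathbb H^n$, and $v=\cosh\operatorname{dist}(\nu,V)$. The Gauss map $\nu$ solves the harmonic map heat flow, see Wang \cite{Wang} and Xin \cite{Xin}. The distance is convex on $\mathbb H^n\times\mathbb H^n$, a fact used by Schoen and Yau \cite{SchoenYau} to compare two harmonic maps. So only the failure of $V$ to solve the heat flow can make $\ho\log v$ positive, and this failure is of order $v^2$.
\end{remark}

The boundary identities are those of Stahl \cite{Stahl}. Note that $\mu$ is the outward unit conormal of $\partial M_t$.

\begin{lemma}\label{bdry}
On $\partial M_t$, for any $X$ tangent to $\partial M_t$,
\[A(X,\mu)=-A^\Si(X,\nu)\ ,\qquad \n_\mu H=-HA^\Si(\nu,\nu)\ \ .\]
\end{lemma}

\begin{proof}
Differentiate $\ip{\nu}{\mu\circ\F}=0$ along $X$, and then in time using $\frac{d\nu}{dt}=\n H$.
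\end{proof}

The next lemma, a variant of the calculation in \cite[Section 4]{Lambert}, is the only place where Condition \ref{null} is used.

\begin{lemma}\label{bdryv}
On $\partial M_t$ we have $\n_\mu\log v\leq C$.
\end{lemma}

\begin{proof}
The vector $V^\top=V-v\nu$ is tangent to $\partial M_t$, so by Lemma \ref{bdry} and Remark \ref{tensor},
\begin{align*}
\n_\mu v&=-\ip{\ov\n_\mu V}{\nu}-A(V^\top,\mu)\\
&=-\ip{\ov\n_\mu V}{\nu}+A^\Si(V,\nu)-vA^\Si(\nu,\nu)\leq v\left(C-A^\Si(\nu,\nu)\right)\ \ .
\end{align*}
Write $\nu=vV+\sqrt{v^2-1}\,W$, where $W$ is a unit vector tangent to $\Si$ and orthogonal to $V$. Then $N=V+W$ is null, and $\nu=vN-sW$ with $0<s=v-\sqrt{v^2-1}\leq v^{-1}$. Condition \ref{null} now gives
\[A^\Si(\nu,\nu)\geq-2vsA^\Si(N,W)+s^2A^\Si(W,W)\geq-C\ \ .\qedhere\]
\end{proof}

\section{The gradient estimate}\label{GE}

We need the maximum principle only in its most elementary form. If $f$ attains its maximum over $M^n\times[s,s']$ at $(p,t)$ with $t>s$, then at that point
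\begin{equation}\label{MP}
\ho f\geq0\quad\text{if } p\notin\partial M^n\ ,\qquad \n_\mu f\geq0\quad\text{if }p\in\partial M^n\ \ .
\end{equation}

\begin{theorem}\label{Gradest}
Under the assumptions of Theorem \ref{main}, $v\leq C\sup_{M_0}v$ on $M^n\times[0,T)$.
\end{theorem}

\begin{proof}
Adding a constant to $\tau$, we may assume that $\tau\geq0$ on $K$. By Condition \ref{fol}, $\ov\n\tau=-\psi^{-1}V$. Hence $\n_\mu\tau=0$ on $\partial M_t$, and
\[|\n\tau|^2=\psi^{-2}(v^2-1)\geq cv^2\qquad\text{wherever }v\geq2\ \ .\]
Fix a smooth function $\rho=\rho(x)$ on $\ov\Omega$ with $\gamma^iD_i\rho=1$ on $\partial\Omega$, so that $\n_\mu\rho\geq c$ on $K\cap\Si$. We consider
\[f=\log v+\eta\ ,\qquad \eta=e^{k\tau}-B\rho\ \ .\]
First, by Lemma \ref{bdryv}, we may fix $B$ so large that $\n_\mu f\leq C-cB<0$ on the boundary. Next, Lemma \ref{evol} and Remark \ref{tensor} give $|\ho\tau|+|\ho\rho|\leq Cv^2$. So by Lemma \ref{logv}, wherever $v\geq2$,
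\[\ho f\leq Cv^2+e^{k\tau}\left(k\ho\tau-k^2|\n\tau|^2\right)\leq e^{k\tau}v^2\left(C+Ck-ck^2\right)\ \ ,\]
and we fix $k$ so large that this is negative. By \eqref{MP}, for any $T'<T$ the maximum of $f$ over $M^n\times[0,T']$ is attained at $t=0$ or at a point where $v<2$. In either case
\[v\leq2e^{\max_K\eta-\min_K\eta}\sup_{M_0}v\ \ .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Since $M_t\subset K$, the function $\phi$ is bounded. By Theorem \ref{Gradest} and \eqref{graph}, $(x,\phi,D\phi)$ stays in a compact subset of $\mathcal U$, and Proposition \ref{standard} applies.
\end{proof}

\begin{remark}
Under global assumptions on $\Si$, the iteration in \cite{Lambert} also shows that $v$ grows at most exponentially in the oscillation of the height. We do not recover this dependence, which is not needed for Theorem \ref{main}.
\end{remark}

\section{Convergence}\label{CT}

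Convergence along a sequence of times follows from monotonicity of the volume, as in \cite{EckerHuisken}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The volume of $M_t$ is $\int_\Omega v^{-1}\sqrt{\det\hat g(x,\phi)}\,dx\leq C$, and by Lemma \ref{evol} its time derivative is $\int_{M_t}H^2d\mathrm{vol}$. So there are $t_i\to\infty$ with $\int_{M_{t_i}}H^2d\mathrm{vol}\to0$. By part (i) and the Arzel\`a--Ascoli theorem, a subsequence of $\phi(\cdot,t_i)$ converges in $C^\infty(\ov\Omega)$ to a function $\phi_\infty$. Its graph $M_\infty$ is spacelike, satisfies the boundary condition and has $H=0$.
\end{proof}

For the whole flow we compare $H$ with the function $R-|\F|^2$, which is used in \cite[Section 6]{Lambert} to build comparison hypersurfaces.

\begin{lemma}\label{decay}
For every $a>0$ there is $R=R(a,\Si,K)>0$ with the following property. If $0<s<s'$ and $A^\Si(\nu,\nu)\geq a$ on $\partial M_t$ for all $t\in[s,s']$, then for these $t$
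\[\sup_{M_t}|H|\leq4e^{-(t-s)/R}\sup_{M_s}|H|\ \ .\]
\end{lemma}

\begin{proof}
The function $\chi=R-|\F|^2$ satisfies $\ho\chi=2n$ and $\n_\mu\chi=-2\ip{\F}{\mu}$. Fix $R$ so large that $\frac R2\leq\chi\leq2R$ on $K$ and $\n_\mu\chi+a\chi>0$ on $K\cap\Si$. For $m>\sup_{M_s}|H|$ put
\[w=\frac{2m}{R}e^{-(t-s)/R}\chi\ \ .\]
Then $w>|H|$ at time $s$, and $\ho w>0$ since $2n-\chi/R>0$. Suppose that, for one choice of sign, $f=\pm H-w$ reaches zero for the first time at $(p,t)$. There $\pm H=w>0$, so by Lemmas \ref{evol} and \ref{bdry},
\[\ho f=-|A|^2w-\ho w<0\ ,\qquad\text{and}\qquad \n_\mu f\leq-aw-\n_\mu w<0\quad\text{if }p\in\partial M^n\ \ .\]
This contradicts \eqref{MP}. Hence $|H|<w\leq4me^{-(t-s)/R}$, and we let $m$ decrease to $\sup_{M_s}|H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $2a>0$ be the minimum of $A^\Si(\nu^\infty,\nu^\infty)$ on $\partial M_\infty$, and put
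\[d(t)=\sup_\Omega|\phi(\cdot,t)-\phi_\infty|\ ,\qquad m_i=\sup_{M_{t_i}}|H|\ \ ,\]
so that $d(t_i)\to0$ and $m_i\to0$. Interpolating between $C^0$ and $C^{2k}$ and using part (i), we find constants $C_k$ independent of $t$ with
\begin{equation}\label{interp}
\|\phi(\cdot,t)-\phi_\infty\|_{C^k(\ov\Omega)}\leq C_k\,d(t)^{\frac12}\qquad\text{for }t\geq1\ \ .
\end{equation}
Taking $k=1$, there is $\delta>0$ such that $A^\Si(\nu,\nu)\geq a$ on $\partial M_t$ whenever $t\geq1$ and $d(t)\leq\delta$.

Suppose that $t_i\geq1$ and $d\leq\delta$ on $[t_i,t]$. Since $\psi v\phi_t=H$, Lemma \ref{decay} gives
\begin{equation}\label{speed}
\sup_\Omega|\phi_t(\cdot,t)|\leq Cm_ie^{-(t-t_i)/R}\ ,\qquad\text{and so}\qquad d(t)\leq d(t_i)+CRm_i\ \ .
\end{equation}
Fix $i$ so large that $d(t_i)+CRm_i<\delta$. Then $d$ never reaches $\delta$ after time $t_i$, and \eqref{speed} holds for all $t\geq t_i$. Integrating the first inequality from $t$ to $t_j$ and letting $j\to\infty$, we obtain $d(t)\leq CRm_ie^{-(t-t_i)/R}$. By \eqref{interp} the convergence is exponential in every $C^k$ norm.
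\end{proof}

\end{document}
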